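\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\bm{\xi}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title{Reaction-Subdiffusion and Bifractional Equations for Continuous Time
Random Walks with Arbitrary Evanescence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles that die while performing a continuous time random walk (CTRW) with
long-tailed waiting times obey fractional equations that have been derived one
death mechanism at a time. We determine all such equations. The probabilities of
surviving a wait and of surviving a step may be any measurable functions of
position, time, time since the last jump and, for a step, displacement. They may
also vary arbitrarily with the microscopic scale. We prove that macroscopic
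limits always exist along subsequences, that each is governed by one equation
whose coefficients are two survival functions and a measure, and that every
admissible choice of coefficients occurs. Subdiffusive, bifractional and coupled
walks are covered. In the subdiffusive case we also identify exactly which
equations can be produced by ordinary first-order decay at a local rate. They
form a strictly larger family than the standard reaction-subdiffusion equations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A continuous time random walk (CTRW) with long-tailed waiting times is the
standard mesoscopic picture of subdiffusion. On large scales most details of the
walk are forgotten, and a fractional equation with a few parameters
remains~\cite{MK}. Rigorous treatments of this passage can be found in
Refs.~\cite{Berry,Perthame,Biocic}.

Evanescence spoils this simplicity, because the macroscopic equation remembers
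how the particles die. Abad, Yuste and Lindenberg~\cite{AYL} introduced general
survival functions into the CTRW and obtained for the particle density the
equation
\begin{equation}
\frac{\partial w}{\partial t}=\varphi\,K\,{}_0D_t^{1-\gamma}\nabla^2\frac{w}{\varphi}
+\frac{\dot\varphi}{\varphi}\,w ,
\label{ayl}
\end{equation}
together with superdiffusive and bifractional analogs. They assumed that one
function gives the probabilities of surviving a wait and of surviving a step,
that this function is a ratio of two values of $\varphi(\rr,t)$, and that waits
and jumps are independent. They left open the problem of relaxing these
assumptions.

Other mechanisms lead to other equations. Decay at a local rate is treated in
Refs.~\cite{Vlad,Sokolov,Yadav,Fedotov,Angstmann}, and is related to fractional
Feynman-Kac equations~\cite{Cairoli}. Losses tied to the jumps place the
reaction term under the fractional derivative~\cite{Seki,Henry,Lawley}. Lapeyre
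and Dentz~\cite{Lapeyre} allow a general decay law during each wait, the same at
all places and times. There are also equations for several
species~\cite{Alexander} and for absorption outside a fixed
domain~\cite{Baeumer}. Each of these works starts from a chosen mechanism. To our
knowledge, it has not been determined which macroscopic equations can arise at
all.

In this paper we answer that question for walks with an infinite mean waiting
time. We impose no structure, continuity or bound on the death rates, and find
the exact set of limit equations (Result~1). We then find the exact subset
generated by local rates (Result~2).

Our guide is the theory of elliptic equations in arbitrarily perforated domains,
whose limits are described by a
measure~\cite{Cioranescu,DalMasoMosco,DalMasoGarroni}; see Ref.~\cite{Lentz} for
fractional Sobolev spaces. From Dal Maso and Garroni~\cite{DalMasoGarroni} we
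borrow the idea of reading this measure off a single positive solution. The
description of a given killing mechanism by a measure on pairs of points is known
from Ying~\cite{Ying}. The tasks here are to pass from discrete steps to the
continuum, to treat time-dependent death during and between jumps, and to prove
the converse statements.

In Sec.~\ref{sec:ctrw} we define the walk and its survival rule. In
Sec.~\ref{sec:integral} we obtain estimates for its integral equation that hold
for every rule. In Sec.~\ref{sec:macro} we derive the general macroscopic
equation, and in Sec.~\ref{sec:frac} we work out its subdiffusive and
bifractional forms. Section~\ref{sec:summary} contains a summary and some open
questions.

\section{Setting up the CTRW}
\label{sec:ctrw}

We write $z=(\rr,t)\in\mathbb R^{d+1}$ for a space-time point and $y=(\xx,a)$ for
a step, that is, a wait of duration $a>0$ followed by a displacement $\xx$. Steps
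are independent and have a probability density $\Psi(y)$, which need not
factorize. Let $\Phi(a)$ be the probability that a wait exceeds $a$. Our first
assumption is that, in suitable time units,
\begin{equation}
\Phi(a)\sim\bar\nu(a)\equiv\frac{a^{-\gamma}}{\Gamma(1-\gamma)}
\quad(a\to\infty),\qquad 0<\gamma<1 .
\label{tail}
\end{equation}
We put $\nu=-d\bar\nu/da$. To reach large scales we multiply waits by
$N^{-1/\gamma}$ and displacements by $N^{-1/\alpha}$, with $0<\alpha\le2$, and
call the rescaled functions $\Psi_N$ and $\Phi_N$. Then $N\Phi_N\to\bar\nu$ and
$N\Phi_N\le C\bar\nu$. Throughout, $c$ and $C$ are positive constants independent
of $N$.

Our second and last assumption is that the walk without evanescence has a
nondegenerate limit. With $p=(\kk,\omega)$ and
$\hat\Psi_N(p)=\int e^{ip\cdot y}\Psi_N(y)\,dy$, we require
\begin{equation}
\Lambda_N^0(p)\equiv N[1-\hat\Psi_N(p)]\longrightarrow\Lambda^0(p),
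\label{attraction}
\end{equation}
where $\Lambda^0$ is continuous and $\RE\Lambda^0(p)>0$ for $p\ne0$. For example,
if waits and jumps are independent and the jump density satisfies
$1-\hat\chi(\kk)\sim K|\kk|^\alpha$, then
\begin{equation}
\Lambda^0(p)=(-i\omega)^\gamma+K|\kk|^\alpha .
\label{uncoupled}
\end{equation}

By standard results on infinitely divisible laws (Ref.~\cite{Sato}, Lemmas~7.7
and 7.8 and Theorem~8.7), the convergence in Eq.~(\ref{attraction}) is locally
uniform. Moreover, $N\Psi_N$ converges to a L\'evy measure $\Pi^0$ when tested
against bounded continuous functions that vanish near $y=0$. On $a>0$ the
marginal of $\Pi^0$ is $\nu(a)\,da$. With $[p]=|\kk|^\alpha+|\omega|^\gamma$ we
also have
\begin{equation}
c\min(N,[p])\le\RE\Lambda_N^0(p)\le|\Lambda_N^0(p)|\le C\min(N,[p]).
\label{symbol0}
\end{equation}
By scaling it suffices to check this for $N=1$. For small $[p]$, choose $n$ with
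$1\le n[p]\le2$ and use the uniform convergence of $\Lambda_n^0$ on the shell
$1\le[p]\le2$. For the remaining $p$, $|\hat\Psi|$ stays away from $1$ because
$\Psi$ is a density.

Evanescence is specified by two functions. A particle that lands at $z$ and does
not move is still alive after a time $a$ with probability $S_N(z,a)$. If its next
step is $y$, it lands alive at $z+y$ with probability $\Xi_N(z,y)$. We call the
pair a \emph{survival rule}. We require only Borel measurability and what the
definitions imply:
\begin{equation}
0\le\Xi_N(z,y)\le S_N(z,a)\le1,\qquad S_N\text{ nonincreasing in }a .
\label{rule}
\end{equation}
The dependence on $N$ is arbitrary. The rule may thus describe absorbers that are
strong, moving, or structured on the scale of a single jump.

Let particles be released with space-time density $F(z)$. Denote by $Nq_N(z)$ the
density of live arrivals at $z$, releases included, and by $w_N$ the density of
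live particles. As in Ref.~\cite{AYL}, these obey the exact relations
\begin{align}
Nq_N(z)&=F(z)+\int dy\,\Psi_N(y)\,\Xi_N(z-y,y)\,Nq_N(z-y),
\label{arrival}\\
w_N(\rr,t)&=\int_0^\infty da\,N\Phi_N(a)\,S_N(\rr,t-a;a)\,q_N(\rr,t-a).
\label{density}
\end{align}

The ratio assumption of Ref.~\cite{AYL} reads
$\Xi(z,y)=\varphi(z+y)/\varphi(z)$, and it is more restrictive than it looks.
Suppose that $\varphi$ is continuous and that all sufficiently small steps are
possible. Letting $a\to0$ in $\Xi\le1$ gives
$\varphi(\rr+\xx,t)\le\varphi(\rr,t)$ for all small $\xx$. Hence the ratio is a
probability only if $\varphi$ is independent of position.

\section{Integral equation with arbitrary evanescence}
\label{sec:integral}

It is convenient to discount late times. We set
\[
u_N=e^{-t}q_N,\qquad f=e^{-t}F,\qquad
\Pi_N(dy)=Ne^{-a}\Psi_N(y)\,dy,\qquad \Pi=e^{-a}\Pi^0 .
\]
We take $f$ in the real space $L^2=L^2(\mathbb R^{d+1})$, with product
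$\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. In integrals over $(z,y)$, $u$
stands for $u(z)$ and $u'$ for $u(z+y)$. Equation~(\ref{arrival}) becomes
\begin{equation}
\Q_N(u_N,v)\equiv\E_N(u_N,v)+\int u_Nv'\,d\beta_N=\langle f,v\rangle
\qquad\text{for all }v\in L^2,
\label{weakN}
\end{equation}
where
\[
\E_N(u,v)=\langle A_Nu,v\rangle,\qquad A_Nu=Nu-\Pi_N*u,\qquad
d\beta_N=[1-\Xi_N(z,y)]\,dz\,\Pi_N(dy).
\]
The operator $A_N$ describes free motion, and $\beta_N$ counts the fatal steps.

The number $\lambda_N=N-\int\Pi_N=\int_0^\infty e^{-a}N\Phi_N\,da$ is positive
and tends to $1$. Iteration of Eq.~(\ref{arrival}) therefore gives a unique
solution $u_N=U_Nf$. The operator $U_N$ preserves positivity, satisfies
$|U_Nf|\le A_N^{-1}|f|$, and has norm at most $1/\lambda_N$ on $L^2$ and on
$L^\infty$. The corresponding statements hold for its adjoint $U_N^*$.

The Fourier symbol of $A_N$ is
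\[
\Lambda_N(p)=\lambda_N+\int(1-e^{ip\cdot y})\,\Pi_N(dy)
=\Lambda_N^0(p)+\int e^{ip\cdot y}(1-e^{-a})N\Psi_N(y)\,dy .
\]
The last integral is bounded by $\lambda_N$, and steps with $a<\eta$ contribute
at most $C\eta^{1-\gamma}$ to it. Hence $\Lambda_N$ converges locally uniformly
to a limit $\Lambda$. Since $\RE\Lambda_N\ge\lambda_N$, Eq.~(\ref{symbol0}) gives
\begin{equation}
c\{1+\min(N,[p])\}\le\RE\Lambda_N\le|\Lambda_N|\le C\{1+\min(N,[p])\}.
\label{symbol}
\end{equation}
Let $A$ be the operator with symbol $\Lambda$, and put
$\E(u,v)=\langle Au,v\rangle$. Let $H$ be the space of functions with
$\int(1+[p])|\hat u|^2dp<\infty$. By Eq.~(\ref{symbol}), $\E$ is a bounded
bilinear form on $H$, and we may take $\E(u,u)$ as the squared norm of $H$. This
is where the long tail of the waiting times is used: it makes $\E$ control
variations in time as well as in space.

Next we note that
\[
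\E_N(u,u)=\lambda_N\|u\|^2+\tfrac12\int(u-u')^2\,dz\,\Pi_N(dy),
\qquad
uu'\ge\tfrac14(u^2+u'^2)-\tfrac38(u-u')^2 .
\]
Because $\beta_N\le dz\,\Pi_N$, these give the energy inequality
\begin{equation}
\Q_N(u,u)\ge\tfrac14\Big[\E_N(u,u)+\int(u^2+u'^2)\,d\beta_N\Big].
\label{energy}
\end{equation}
For $u=U_Nf$ and for $u=U_N^*f$, the bracket is therefore at most $C\|f\|^2$,
whatever the survival rule. We now record three facts about limits.

(L1) \emph{If $u_N\to u$ weakly in $L^2$ and $\E_N(u_N,u_N)\le C$, then
$\E(u,u)\le C$. Moreover, $\E_N(u_N,v)\to\E(u,v)$ and $\E_N(v,u_N)\to\E(v,u)$ for
every $v\in H$.} Indeed, the symbols converge uniformly on $[p]\le\rho$. By
Eq.~(\ref{symbol}), the other frequencies contribute at most
$C\{\int_{[p]>\rho}(1+[p])|\hat v|^2dp\}^{1/2}$ to the pairings.

(L2) \emph{If $\E_N(u_N,u_N)\le C$ and $|u_N|$ is dominated by a sequence that
converges in $L^2$, then $u_N$ has a subsequence that converges in $L^2$.} The
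domination controls the tails in $z$. The bound
$\int_{[p]>\rho}|\hat u_N|^2dp\le C/\min(N,\rho)$ controls the tails in $p$. The
Kolmogorov-Riesz criterion then applies. The same argument works for dominated
sequences that are bounded in $H$.

Since $A_N^{-1}|f|\to A^{-1}|f|$, (L2) applies to $U_Nf$, and likewise to
$U_N^*f$. By a diagonal argument we can choose a subsequence along which
\begin{equation}
U_N\to U\ \text{ and }\ U_N^*\to U^*\ \text{ strongly},\qquad
S_N\to S\ \text{ weak-$*$},\qquad
\beta_N\to\beta^\circ\ \text{ vaguely on }\{y\ne0\}.
\label{subseq}
\end{equation}
As $\beta^\circ\le dz\,\Pi$, we may write
$d\beta^\circ=[1-\Xi(z,y)]\,dz\,\Pi(dy)$ with $0\le\Xi\le1$.

(L3) \emph{If $u_N\to u$ and $v_N\to v$ in $L^2$, and $\zeta(z,y)$ is bounded,
continuous and zero for small $|y|$, then
$\int\zeta u_Nv_N'\,d\beta_N\to\int\zeta uv'\,d\beta^\circ$.} These bilinear
forms are uniformly bounded on $L^2\times L^2$, and they converge on continuous
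functions of compact support. The same reasoning, with cutoffs of compact support
in $y$, gives
\begin{equation}
\int(u^2+u'^2)\,d\beta^\circ\le\liminf_N\int(u_N^2+u_N'^2)\,d\beta_N .
\label{fatou}
\end{equation}

Finally, the constraints (\ref{rule}) survive the limit. For a test function
$\phi\ge0$, the functions $\int\phi(z)S_N(z,a)\,dz$ are monotone in $a$ and
converge weakly. They therefore converge along every sequence $a_N\to a$ for
which $a$ is a continuity point of the limit. Since $\nu(a)\,da$ has no atoms,
$S_N\,dz\,\Pi_N\to S\,dz\,\Pi$ vaguely on $\{a>0\}$. After changes on null sets,
$S$ is thus nonincreasing in $a$, and $\Xi\le S$ for $a>0$. If $\Xi_N=S_N$ for
all $N$, then $\Xi=S$ for $a>0$.

\section{Macroscopic equation with arbitrary evanescence}
\label{sec:macro}

\subsection{Form of the equation}

The function $\Xi$ accounts for deaths during steps of macroscopic size. Deaths
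during the many small steps require one more coefficient.

Since $\RE\Lambda-1$ is the exponent of a symmetric L\'evy process, $H$ is a
regular Dirichlet space. We use the following standard facts
(Ref.~\cite{FOT}, Theorem~1.4.2 and Secs.~2.1 and 2.2).

(D1) Each $v\in H$ has a quasi-continuous version, which we always use. It is
defined quasi everywhere (q.e.), that is, up to a set of zero capacity.
Inequalities between elements of $H$ that hold almost everywhere (a.e.) also hold
q.e. A convergent sequence in $H$ has a subsequence that converges q.e.

(D2) A nonnegative element $\sigma$ of the dual space $H^*$ is a measure, said to
have \emph{finite energy}, and $\langle\sigma,v\rangle=\int v\,d\sigma$ for
$v\in H$. Any smaller nonnegative measure also has finite energy. A Borel set has
zero capacity exactly when all such measures vanish on it.

(D3) If $v\in H$, then $|v|\in H$, and the truncations of $v$ at levels $\pm n$
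converge to $v$ in $H$. Products of functions bounded in $H\cap L^\infty$ are
bounded in $H$.

We call a triple $(S,\Xi,M)$ \emph{admissible} if
\begin{itemize}
\item $S(z,a)\in[0,1]$ is Borel and nonincreasing in $a>0$;
\item $\Xi(z,y)\in[0,1]$ is Borel, with $\Xi\le S$ for $a>0$;
\item $M$ is a countable sum of measures of finite energy on $\mathbb R^{d+1}$.
\end{itemize}
The measure $M$ may have a density, be singular, or be infinite on a whole
region. With such a triple we associate the equations
\begin{align}
&\mathcal A\,q(z)+\int\Pi^0(dy)\,[1-\Xi(z-y,y)]\,q(z-y)+M\,q(z)=F(z),
\label{main}\\
&w(\rr,t)=\int_0^\infty da\,\bar\nu(a)\,S(\rr,t-a;a)\,q(\rr,t-a),
\label{mainw}
\end{align}
where $\mathcal A=e^tAe^{-t}$ is the free operator, with symbol $\Lambda^0$.

Equation~(\ref{main}) is understood in the following weak sense. Put
$\beta=[1-\Xi]\,dz\,\Pi(dy)+M(dz)\,\delta_0(dy)$. Let $V$ consist of the $v\in H$
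for which
\[
\|v\|_V^2=\E(v,v)+\int(v^2+v'^2)\,d\beta<\infty .
\]
By (D1), (D2) and Fatou's lemma, $V$ is a Hilbert space. We require that
$u=e^{-t}q$ belong to $V$ and satisfy
\begin{equation}
\Q(u,v)\equiv\E(u,v)+\int uv'\,d\beta=\langle f,v\rangle
\qquad\text{for all }v\in V .
\label{weak}
\end{equation}
The form $\Q$ is bounded on $V$. We have $\int(u-u')^2d\beta\le2\E(u,u)$, so the
proof of Eq.~(\ref{energy}) gives $\Q(u,u)\ge\frac14\|u\|_V^2$. By the
Lax-Milgram lemma, Eq.~(\ref{weak}) and its adjoint have unique solutions.

We say that a sequence of rules \emph{converges to} $(S,\Xi,M)$ if $S_N\to S$
weak-$*$ and $U_N$ converges strongly to the solution operator of
Eq.~(\ref{weak}). In that case Eq.~(\ref{density}) shows that
$e^{-t}w_N\to e^{-t}w$ weakly in $L^2$, because
$e^{-a}N\Phi_N\to e^{-a}\bar\nu$ in $L^1(0,\infty)$.

\subsection{From the walk to the equation}
\label{sec:direct}

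We work along the subsequence (\ref{subseq}) and look for $M$. Fix a function
$g\in L^2$ that is positive everywhere, and put $h_N=U_N^*g$ and $h=U^*g$. Let
$f\ge0$ be any function in $L^2$, and put $u_N=U_Nf$ and $u=Uf$.

Take a nonnegative smooth $v$ of compact support in Eq.~(\ref{weakN}), and
discard the small fatal steps. By (L1) and (L3),
$\langle f,v\rangle-\E(u,v)\ge\int uv'\,d\beta^\circ\ge0$. The adjoint equation
can be treated in the same way. By (D2), there are thus measures $\sigma$ and
$\sigma^*$ of finite energy such that, for all $v\in H$,
\begin{align}
\langle f,v\rangle&=\E(u,v)+\int uv'\,d\beta^\circ+\int v\,d\sigma,
\label{sigma}\\
\langle v,g\rangle&=\E(v,h)+\int vh'\,d\beta^\circ+\int v\,d\sigma^* .
\label{sigmastar}
\end{align}
We must show that $\sigma$ is the product of $u$ and a measure independent of
$f$.

Let $\phi$ be smooth with compact support. We test the equation for $u_N$ with
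$\phi h_N$, test the equation for $h_N$ with $\phi u_N$, and subtract:
\begin{equation}
\langle f,\phi h_N\rangle-\langle\phi u_N,g\rangle
=\langle T_Nu_N,h_N\rangle+\int(\phi'-\phi)\,u_Nh_N'\,d\beta_N .
\label{commutator}
\end{equation}
Here $T_Nu=\phi A_Nu-A_N(\phi u)$, or explicitly
\[
T_Nu(z)=u(z)\,(\lambda_N\phi-A_N\phi)(z)
+\int[\phi(z-y)-\phi(z)]\,[u(z-y)-u(z)]\,\Pi_N(dy).
\]
Equation~(\ref{symbol}) implies $\sup|A_N\phi|\le C$. Averaging $\RE\Lambda_N$
over $|p|\le1$ also gives $\int\min(1,|y|^2)\,\Pi_N(dy)\le C$. The Cauchy-Schwarz
inequality then yields
\[
\|T_Nu\|^2\le C\,\E_N(u,u),\qquad \E_N(\phi u,\phi u)\le C\,\E_N(u,u).
\]
We may therefore replace $h_N$ by $h$ in the first term on the right of
Eq.~(\ref{commutator}). By (L1), this term tends to
$\E(u,\phi h)-\E(\phi u,h)$.

In the second term, Eq.~(\ref{energy}) gives $\int u_Nh_N'\,d\beta_N\le C$, while
$|\phi'-\phi|\le C|y|$. Steps with $|y|<\eta$ thus contribute $O(\eta)$, and (L3)
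applies to the rest. In the limit,
\[
\langle f,\phi h\rangle-\langle\phi u,g\rangle
=\E(u,\phi h)-\E(\phi u,h)+\int(\phi'-\phi)\,uh'\,d\beta^\circ .
\]
We compare this with Eq.~(\ref{sigma}) for $v=\phi h$ and Eq.~(\ref{sigmastar})
for $v=\phi u$. All terms cancel except those containing $\sigma$ and $\sigma^*$.
As $\phi$ is arbitrary,
\begin{equation}
h\,\sigma=u\,\sigma^* .
\label{reciprocity}
\end{equation}
This identifies $\sigma$ outside the set $Z=\{h=0\}$.

We next show that $u=0$ q.e. on $Z$. By (D1), the functions in $H$ that vanish
q.e. on $Z$ form a closed subspace $H_Z$. For $\ell\ge0$ in $L^2$ we have
$0\le U^*\min(\ell,ng)\le nh$. Since $U^*$ is bounded from $L^2$ to $H$, it
follows that $U^*\ell\in H_Z$. For $j\ge1$, let $v_N$ solve
\[
\Q_N(v,v_N)+j\langle v,v_N-u_N\rangle=0\qquad\text{for all }v\in L^2 .
\]
Then $0\le v_N\le jU_N^*u_N$ and $\|v_N\|\le\|u_N\|$. The choice $v=v_N-u_N$
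gives
\[
\Q_N(v_N,v_N)+j\|v_N-u_N\|^2=\Q_N(u_N,v_N)=\langle f,v_N\rangle\le C,
\]
with $C$ independent of $j$. A weak limit point $v^{(j)}$ of $v_N$ therefore
satisfies
\[
0\le v^{(j)}\le jU^*u,\qquad \E(v^{(j)},v^{(j)})\le C,\qquad
\|v^{(j)}-u\|^2\le C/j .
\]
Thus $v^{(j)}\in H_Z$, and $v^{(j)}\to u$ weakly in $H$. Hence $u\in H_Z$.

Since $H^*$ is separable, the finite-energy measures carried by $Z$ have a dense
sequence $\sigma_1,\sigma_2,\dots$. If $v\in H$ vanishes $\sigma_j$-a.e. for
every $j$, then $\int_Z|v|\,d\sigma_0=0$ for every finite-energy measure
$\sigma_0$. By (D2), $v\in H_Z$. We define
\begin{equation}
M=\mathbf 1_{\{h>0\}}\,\frac{\sigma^*}{h}+\sum_j\infty\cdot\sigma_j .
\label{M}
\end{equation}
This measure does not depend on $f$. It is admissible, as one sees by splitting
the first term according to the integer part of $1/h$ and repeating each
$\sigma_j$ infinitely often.

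By Eq.~(\ref{reciprocity}), $\int u^2dM=\int u\,d\sigma<\infty$. Together with
Eq.~(\ref{fatou}), this shows that $u\in V$. Every $v\in V$ lies in $H_Z$, so
Eq.~(\ref{reciprocity}) also gives $\int v\,d\sigma=\int uv\,dM$.
Equation~(\ref{sigma}) is then exactly Eq.~(\ref{weak}). By linearity, this holds
for every $f\in L^2$. The subsequence of rules therefore converges to
$(S,\Xi,M)$.

\subsection{From the equation to the walk}
\label{sec:converse}

We now start from an admissible triple, with solution operator $U$, and construct
rules that converge to it. Call the triple \emph{attainable} if such rules exist.
The strong operator and weak-$*$ topologies are metrizable on the bounded sets
involved. By a diagonal argument, a triple is therefore attainable if its $U$ is
a strong limit of solution operators of attainable triples with the same $S$.

On the set $Z_0=\{z:S(z,0^+)<1\}$ we have $\int(1-\Xi)\,\Pi(dy)=\infty$, so all
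functions in $V$ vanish a.e. there. Changing $\Xi(z,\cdot)$ at $a=0$ for
$z\in Z_0$ thus affects neither $V$ nor $\Q$. We may consequently put
$S(z,0)=S(z,0^+)$ and write $\Xi=SR$, with $0\le R(z,y)\le1$.

We proceed in three steps. In each one we have approximating operators $U_n$, and
we set $b_n=U_n^*\ell$ for a bounded $\ell\ge0$ in $L^2$. The $b_n$ are uniformly
bounded, obey the energy estimate, and are relatively compact by (L2). It
suffices to show that any limit point $b$ lies in $V$ and satisfies
$\Q(v,b)=\langle v,\ell\rangle$ for bounded $v\in V$, since these $v$ are dense
by (D3). It then follows that $b=U^*\ell$. Hence $U_n\to U$ weakly, and by (L2)
strongly.

\emph{Step 1.} Suppose that $M=m(z)\,dz$, with $m$ bounded and uniformly
continuous. Suppose also that $R$ is continuous and equals $1$ for $|y|<\delta$.
For $N\ge\sup m$ we take
\begin{equation}
S_N(z,a)=S(z,a)\Big[1-\frac{\bar m(z,a)}{N}\Big],\qquad \Xi_N=S_NR,\qquad
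\bar m(z,a)=\max_{0\le s\le a}m(\rr,t+s).
\label{recovery}
\end{equation}
Then
\[
d\beta_N=(1-\Xi)\,dz\,\Pi_N(dy)+\Xi\,\bar m\,e^{-a}\,dz\,\Psi_N(y)\,dy .
\]
For each $z$, $\Xi(z,\cdot)$ is continuous $\Pi$-a.e. Hence
$\beta_N\to(1-\Xi)\,dz\,\Pi$ away from $y=0$, and $b\in V$ by Eq.~(\ref{fatou}).
The second part of $\beta_N$ contributes $\int mvb\,dz$ to the limit of
$\int vb_N'\,d\beta_N$, because $\Psi_N\to\delta_0$ and $v=0$ on $Z_0$.

In view of (L1) and (L3), it remains to show that small steps in the first part
contribute nothing. Let $\eta<\min(\delta,1)$. The monotonicity of $S$ and the
bound $N\Phi_N\le C\bar\nu$ give
\[
\int_{|y|<\eta}(1-\Xi)\,\Pi_N(dy)\le C\,\theta_\eta(z),\qquad
\theta_\eta(z)=\int_0^\infty[1-S(z,\min(a,\eta))]\,\nu(a)\,da .
\]
We have $\theta_1\le C+e\int(1-\Xi)\,\Pi(dy)$, so $\int v^2\theta_1\,dz<\infty$.
Also, $\theta_\eta\downarrow0$ wherever $\theta_1$ is finite. By the
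Cauchy-Schwarz inequality and Eq.~(\ref{energy}), the small steps contribute at
most $C(\int v^2\theta_\eta\,dz)^{1/2}$. This tends to zero with $\eta$, so the
triple is attainable.

\emph{Step 2.} Suppose that $M$ has finite energy, and that $R$ is Borel and
equals $1$ for $|y|<\delta$. Mollifying $M$ gives bounded Lipschitz densities
$m_n\ge0$ with $m_n\to M$ in $H^*$. Choose continuous $R_n\in[0,1]$, equal to $1$
for $|y|<\delta/2$, with $R_n\to R$ a.e. for $dz\,\Pi$. The triples
$(S,SR_n,m_n\,dz)$ are attainable by Step~1.

Write $1-SR_n=(1-S)+S(1-R_n)$. The $b_n$ are bounded in the space $V$ of the
triple $(S,S,0)$, and so converge weakly there. This handles $\E$ and the term
$1-S$. The term $S(1-R_n)$ defines forms that are uniformly bounded on $L^2$, and
it passes to the limit by dominated convergence. Finally, $vb_n\to vb$ weakly in
$H$ by (D3), so $\int m_nvb_n\,dz\to\int vb\,dM$. Since $b^2\in H$, we also have
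$\int b^2dM<\infty$. Thus $b\in V$, and $b$ solves the adjoint equation.

\emph{Step 3.} For a general triple, let $M_n$ be the partial sums of $M$. Let
$R_n=R$ for $|y|\ge1/n$, and $R_n=1$ otherwise. The resulting triples are
attainable by Step~2, and their measures $\beta^{(n)}$ increase to $\beta$. For
fixed $j$, the $b_n$ with $n\ge j$ are bounded in the space $V^{(j)}$ of the
$j$th triple, with a bound independent of $j$. They therefore converge weakly in
each $V^{(j)}$, and $b\in V$ by monotone convergence. For $v\in V$,
\[
\Big|\int vb_n'\,d(\beta^{(n)}-\beta^{(j)})\Big|
\le C\Big[\int v^2\,d(\beta-\beta^{(j)})\Big]^{1/2},
\]
which tends to zero as $j\to\infty$. Letting first $n$ and then $j$ grow gives
$\Q(v,b)=\langle v,\ell\rangle$.

We have arrived at the central result of the paper.

\medskip\noindent\textbf{Result 1.} \emph{Let the walk satisfy Eqs.~(\ref{tail})
and (\ref{attraction}). Every sequence of survival rules has a subsequence that
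converges to an admissible triple $(S,\Xi,M)$. Along it, for every source with
$e^{-t}F\in L^2$, we have $e^{-t}q_N\to e^{-t}q$ strongly and
$e^{-t}w_N\to e^{-t}w$ weakly in $L^2$. Here $q$ and $w$ are the unique solution
of Eqs.~(\ref{main}) and (\ref{mainw}). Conversely, every admissible triple is
the limit of some full sequence of survival rules.}
\medskip

No subsequence is needed if $S_N$, $\beta_N$ and the single function $h_N$
converge, because $M$ was built from their limits. Nor is one needed for a fixed
rule $\Xi_N=S_N=S$, however irregular. Step~1 shows that its limit is $(S,S,0)$.

The result also describes the density $w_N(z|z_0)$ of a particle released at a
point $z_0=(\rr_0,t_0)$. For continuous $\phi$ of compact support,
Eq.~(\ref{density}) gives
\[
\int\phi(z)\,w_N(z|z_0)\,dz=e^{-t_0}(U_N^*\ell_N)(z_0),\qquad
\ell_N(z)=e^t\int_0^\infty N\Phi_N(a)S_N(z,a)\,\phi(\rr,t+a)\,da .
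\]
The $\ell_N$ converge weakly and are dominated by a fixed function in $L^2$. By
(L2), $U_N^*\ell_N$ converges strongly. Along a further subsequence, these
propagators therefore converge vaguely for almost every $z_0$. Their limit is
governed by the adjoint of Eq.~(\ref{weak}). This is the macroscopic form of the
partition over the first step, about which Ref.~\cite{AYL} asks.

\section{Fractional equations with arbitrary evanescence}
\label{sec:frac}

We now specialize to independent waits and jumps, Eq.~(\ref{uncoupled}), and to
sources that vanish for $t<0$.

\subsection{Fractional subdiffusive equation}

For $\alpha=2$ the only macroscopic steps are long waits, and
$\Pi^0=\delta_0(d\xx)\,\nu(a)\,da$. Writing $W(z,a)\le S(z,a)$ for the
corresponding value of $\Xi$, we find that Eq.~(\ref{main}) reads
\begin{equation}
{}_0D_t^\gamma q=K\nabla^2q
-\int_0^t da\,\nu(a)\,[1-W(\rr,t-a;a)]\,q(\rr,t-a)-Mq+F .
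\label{sub}
\end{equation}
Here ${}_0D_t^\gamma$ is the Riemann-Liouville derivative. Together with
Eq.~(\ref{mainw}), this is the most general subdiffusive equation that a survival
rule can produce.

To connect with familiar forms, let $M=m(z)\,dz$ with $m$ bounded, and let
\[
W=S=\exp\Big[-\int_0^a\kappa(\rr,t+s,s)\,ds\Big],
\]
where the death rate $\kappa$ is bounded and may depend on the time since the
last jump. We test Eq.~(\ref{mainw}) against a smooth function and integrate by
parts in $a$. Equation~(\ref{sub}) then gives, in the sense of distributions,
\begin{equation}
\frac{\partial w}{\partial t}=(K\nabla^2-m)\,q
-\int_0^t da\,\bar\nu(a)\,\kappa(\rr,t,a)\,S(\rr,t-a;a)\,q(\rr,t-a)+F .
\label{balance}
\end{equation}
If $\kappa$ does not depend on $a$, put
$\varphi=\exp[-\int_0^t\kappa(\rr,s)\,ds]$. Equation~(\ref{mainw}) can then be
inverted, and
\begin{equation}
\frac{\partial w}{\partial t}
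=(K\nabla^2-m)\Big[\varphi\;{}_0D_t^{1-\gamma}\frac w\varphi\Big]-\kappa w+F .
\label{known}
\end{equation}
For $m=0$ this is the local-rate equation of
Refs.~\cite{Yadav,Fedotov,Angstmann}. For $\kappa=0$ it is the
subdiffusion-limited equation of Refs.~\cite{Seki,Henry,Lawley}.
Equation~(\ref{ayl}) is recovered when $m=0$ and $\varphi$ is independent of
position. For a position-dependent rate the Laplacian acts on the entire bracket,
as in Eq.~(22) of the preprint of Ref.~\cite{Fedotov}.

\subsection{Evanescence at a local rate}

One might expect Eq.~(\ref{known}) with $m=0$ to be the general answer when the
particles simply decay at a local rate $\kappa_N(\rr,t)\ge0$. This is not so. Let
$\alpha=2$, and write $S(\rr,I)$ for $S(z,a)$ with $I=(t,t+a]$. The rules are now
\begin{equation}
\Xi_N=S_N(\rr,I)=\exp\Big[-\int_I\kappa_N(\rr,s)\,ds\Big].
\label{local}
\end{equation}
By Sec.~\ref{sec:integral}, every limit has $W=S$. Moreover, with the convention
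$S(\rr,\emptyset)=1$ and with $\rr$ suppressed, each $S_N$ satisfies
\begin{equation}
\begin{aligned}
&S(I_1)\ge S(I_2)&&\text{if }I_1\subset I_2,\\
&S(I_1\cup I_2)+S(I_1\cap I_2)\ge S(I_1)+S(I_2)&&\text{if }I_1\cup I_2
\text{ is an interval}.
\end{aligned}
\label{super}
\end{equation}
Indeed, the difference between the two sides of the second line is
$S_N(I_1\cap I_2)[1-S_N(I_1\setminus I_2)][1-S_N(I_2\setminus I_1)]$.

These inequalities are linear, so a version of the limit $S$ inherits them. To
obtain it, extract weak-$*$ limits in $\rr$ for all intervals with rational end
points. Then define $S(I)$ as the supremum over the rational intervals whose
interior contains the closure of $I$. By monotonicity, this agrees a.e. with the
weak-$*$ limit.

We claim that there is no other restriction. Let $S$ satisfy Eq.~(\ref{super}),
and let $M$ be admissible. With $R\equiv1$, the construction of
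Sec.~\ref{sec:converse} uses only rules of the form $\Xi_N=S_N=SG$, where
$G(I)=1-\sup_Im/N$. The factor $G$ satisfies Eq.~(\ref{super}). So does the
product, because
\[
(SG)(I_1\cap I_2)-(SG)(I_1)
=[S(I_1\cap I_2)-S(I_1)]\,G(I_1\cap I_2)+S(I_1)\,[G(I_1\cap I_2)-G(I_1)],
\]
and none of the four nonnegative factors on the right increases when the pair
$(I_1\cap I_2,I_1)$ is replaced by $(I_2,I_1\cup I_2)$. By the diagonal argument,
it therefore suffices to fix $N$ and approximate any $S$ obeying
Eq.~(\ref{super}) by rules of the form (\ref{local}).

Choose a grid $t_0<\dots<t_n$. At fixed $\rr$, put $S_{ij}=S((t_i,t_j])$ and
\[
P_{0j}=S_{0j},\qquad P_{ij}=S_{ij}-S_{i-1,j}\quad(1\le i\le j).
\]
By Eq.~(\ref{super}), $P_{ij}\ge P_{i,j+1}\ge0$ and $\sum_{i\le j}P_{ij}=1$.
Define a Markov chain with $X_0=0$ as follows. If $X_j=i$, then $X_{j+1}=i$ with
probability $P_{i,j+1}/P_{ij}$. Otherwise $X_{j+1}=j+1$, and we declare the cell
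$(t_j,t_{j+1}]$ lethal. By induction, $\Pr(X_j=i)=P_{ij}$. The probability that
$(t_i,t_j]$ contains no lethal cell is thus $\Pr(X_j\le i)=S_{ij}$.

There are finitely many patterns of lethal cells, and their probabilities are
measurable in $\rr$. We divide space into small cubes and give each pattern a
share of each cube equal to its mean probability there. We set $\kappa=L$ on the
lethal cells of the local pattern, and $\kappa=0$ otherwise. We then take three
limits in succession.
\begin{enumerate}
\item As the cubes shrink, $\exp(-\int_I\kappa)$ converges weak-$*$ in $\rr$ to
its average over patterns.
\item As $L\to\infty$, this average tends to $S(\bar I)$ for $I\subset(t_0,t_n]$,
where $\bar I$ is the smallest grid interval containing $I$.
\item As the grid is refined and extended to the whole line,
$S(\bar I)\to S(I)$ a.e., by monotonicity.
\end{enumerate}
Let $S'$ denote the survival function at any of these stages. In each limit the
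integral $\int\Pi_N(dy)\,S'(z-y,a)\,u(z-y)$ converges for a.e. $z$, as one sees
by integrating over $\xx$ first. It is dominated by $\Pi_N*|u|$, and so converges
in $L^2$. The iteration series for $U_N$ therefore converges strongly in each
limit. This proves the claim, and gives our second result.

\medskip\noindent\textbf{Result 2.} \emph{For subdiffusive walks with independent
waits and jumps, the limits produced by local death rates $\kappa_N(\rr,t)$ are
exactly Eqs.~(\ref{sub}) and (\ref{mainw}) with $W=S$, where $S$ satisfies
Eq.~(\ref{super}) and $M$ is any admissible measure. Each of these limits can be
obtained with rates that are bounded for each $N$.}
\medskip

As an illustration, let $W=S=S(a)$ and $M=m\,dz$ be independent of $z$.
Equation~(\ref{super}) then says that $S$ is convex and nonincreasing. The
Fourier-Laplace transform of the density is
\begin{equation}
\hat{\tilde w}(\kk,s)=
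\frac{\int_0^\infty e^{-sa}\,\bar\nu(a)S(a)\,da}
{K|\kk|^2+m+\int_0^\infty[1-e^{-sa}S(a)]\,\nu(a)\,da}\;\hat{\tilde F}(\kk,s).
\label{propagator}
\end{equation}
When $m=0$ and $S$ is a mixture of exponentials, this is the propagator of
Lapeyre and Dentz~\cite{Lapeyre}. The function $S=\max(1-a/T,0)$ is not such a
mixture, yet it is convex and can be produced by local rates. A sharp lifetime,
$S=\mathbf 1_{\{a<T\}}$, is admissible but cannot be produced by them. These
limits are really different. In these examples the solutions $u$ are dense in
$L^2$, so by Eq.~(\ref{mainw}) the responses $q$ and $w$ determine $S$.

Result~2 also shows that the subdiffusion-limited equation, with $S=1$ and $m>0$,
is a limit of local-rate models. Equation~(\ref{propagator}) displays the
mechanism. A rate $L$ acting on a finely dispersed volume fraction
$mL^{-\gamma}$ contributes
$(1-mL^{-\gamma})s^\gamma+mL^{-\gamma}(s+L)^\gamma$ to the denominator, and this
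tends to $s^\gamma+m$ as $L\to\infty$.

\subsection{Bifractional equation}

For $\alpha<2$ there are long flights as well as long waits. Their density is
$\pi(\xx)\propto|\xx|^{-d-\alpha}$, normalized by
$\int(1-\cos\kk\cdot\xx)\,\pi(\xx)\,d\xx=K|\kk|^\alpha$. Writing
$J(z,\xx)=\Xi(z,(\xx,0))$ for the probability of surviving a flight, we obtain
from Eq.~(\ref{main})
\begin{align}
{}_0D_t^\gamma q={}&-K(-\nabla^2)^{\alpha/2}q
-\int_0^t da\,\nu(a)\,[1-W(\rr,t-a;a)]\,q(\rr,t-a)\nonumber\\
&-\int d\xx\,\pi(\xx)\,[1-J(\rr-\xx,t;\xx)]\,q(\rr-\xx,t)-Mq+F .
\label{bifrac}
\end{align}
The function $J$ may be any Borel function with values in $[0,1]$. It describes,
for instance, particles that are lost when they fly across a hostile region. By
Result~1, Eqs.~(\ref{bifrac}) and (\ref{mainw}) exhaust the bifractional limits.

\section{Summary and Outlook}
\label{sec:summary}

We have determined the macroscopic equations of evanescent CTRWs with long-tailed
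waiting times, without the ratio assumption, the equality of the two survival
functions, or the independence of waits and jumps. However complicated the
survival rule, three objects remain on large scales. The function $S$ describes
survival during an unfinished wait, $\Xi$ describes survival through a
macroscopic step, and $M$ describes the losses accumulated in small steps. Every
admissible triple occurs. For subdiffusion with decay at a local rate, the only
further constraints are $\Xi=S$ and the inequalities (\ref{super}).

Some limitations should be noted. Walks with a finite mean waiting time, and
hence the purely superdiffusive equation of Ref.~\cite{AYL}, are not covered,
because the lower bound in Eq.~(\ref{symbol0}) fails for them. The convergence of
$w_N$ is weak, as it must be when $S_N$ oscillates. Point releases are described
only for almost every starting point, since a rule may treat waits that begin at
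one particular instant in an arbitrary way. It would be interesting to find
conditions under which every starting point is allowed and a rate of convergence
can be given, and to extend the classification to particles that reproduce or
react with one another.

\begin{thebibliography}{99}
\bibitem{MK} R. Metzler and J. Klafter, Phys. Rep. \textbf{339}, 1 (2000).
\bibitem{Berry} H. Berry, P. Gabriel, T. Lepoutre, and N. Quiblier,
arXiv:2601.08650.
\bibitem{Perthame} B. Perthame and M. Tang, arXiv:2608.26740.
\bibitem{Biocic} I. Bio\v{c}i\'c and B. Toaldo, arXiv:2607.27150.
\bibitem{AYL} E. Abad, S. B. Yuste, and K. Lindenberg, Phys. Rev. E \textbf{81},
031115 (2010). We refer to the November 2009 preprint.
\bibitem{Vlad} M. O. Vlad and J. Ross, Phys. Rev. E \textbf{66}, 061908 (2002).
\bibitem{Sokolov} I. M. Sokolov, M. G. W. Schmidt, and F. Sagu\'es, Phys. Rev. E
\textbf{73}, 031102 (2006).
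\bibitem{Yadav} A. Yadav and W. Horsthemke, Phys. Rev. E \textbf{74}, 066118
(2006).
\bibitem{Fedotov} S. Fedotov, Phys. Rev. E \textbf{81}, 011117 (2010);
arXiv:0909.0733.
\bibitem{Angstmann} C. N. Angstmann, I. C. Donnelly, and B. I. Henry, Math.
Model. Nat. Phenom. \textbf{8}(2), 17 (2013).
\bibitem{Cairoli} A. Cairoli and A. Baule, J. Phys. A \textbf{50}, 164002 (2017).
\bibitem{Seki} K. Seki, M. Wojcik, and M. Tachiya, J. Chem. Phys. \textbf{119},
2165 (2003).
\bibitem{Henry} B. I. Henry, T. A. M. Langlands, and S. L. Wearne, Phys. Rev. E
\textbf{74}, 031116 (2006).
\bibitem{Lawley} S. D. Lawley, Phys. Rev. E \textbf{102}, 042125 (2020).
\bibitem{Lapeyre} G. J. Lapeyre Jr. and M. Dentz, Phys. Chem. Chem. Phys.
\textbf{19}, 18863 (2017); arXiv:1603.04753.
\bibitem{Alexander} A. M. Alexander and S. D. Lawley, SIAM J. Appl. Math.
\textbf{81}, 2457 (2021).
\bibitem{Baeumer} B. Baeumer, T. Luks, and M. M. Meerschaert, Math. Nachr.
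\textbf{291}, 2516 (2018).
\bibitem{Cioranescu} D. Cioranescu and F. Murat, in \emph{Nonlinear Partial
Differential Equations and Their Applications, Coll\`ege de France Seminar},
Vol.~II (Pitman, Boston, 1982).
\bibitem{DalMasoMosco} G. Dal Maso and U. Mosco, Appl. Math. Optim. \textbf{15},
15 (1987).
\bibitem{DalMasoGarroni} G. Dal Maso and A. Garroni, Math. Models Methods Appl.
Sci. \textbf{4}, 373 (1994).
\bibitem{Lentz} A. Lentz, arXiv:2412.11876.
\bibitem{Ying} J. Ying, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{32},
251 (1996).
\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible
Distributions} (Cambridge University Press, Cambridge, 1999).
\bibitem{FOT} M. Fukushima, Y. Oshima, and M. Takeda, \emph{Dirichlet Forms and
Symmetric Markov Processes}, 2nd ed. (De Gruyter, Berlin, 2011).
\end{thebibliography}

\end{document}
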